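\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tE}{\mathsf E}
\newcommand{\tI}{\mathsf I}

\title[Reciprocity for FPL polynomials]{A reciprocity theorem for the polynomials enumerating Fully Packed Loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a noncrossing matching with $n$ arches. The number of Fully Packed Loop configurations whose matching is $\pi$ surrounded by $t$ nested arches is a polynomial $A_\pi(t)$. Fonseca and Nadeau asked whether its values at negative integers count anything.

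We prove that they do. Up to an explicit sign, $A_\pi(-n-k)$ is the number of loop configurations with $n+k$ rows and matching $\pi$ that obey two connectivity conditions. This leads to an interpretation of $A_\pi$ at every integer. For an arbitrary loop weight $\tau$ we prove a second reciprocity theorem, in terms of pipe dreams. It establishes the conjecture that the value at $t=-n$ is a polynomial in $\tau$ with coefficients of one sign, and it confines the real roots to $[1-n,-1]$.
\end{abstract}

\maketitle

\section*{Introduction}

Fully Packed Loop (FPL) configurations of size $n$ are in bijection with alternating sign matrices, and each of them determines a noncrossing matching of $2n$ points. By the theorem of Cantini and Sportiello~\cite{CS}, the number $A_\pi$ of FPLs with matching $\pi$ is a component of the groundstate of the Completely Packed Loop model. If $\pi$ is surrounded by $t$ nested arches, this number is a polynomial $A_\pi(t)$, as conjectured in~\cite{Zu} and proved in~\cite{CKLN,FZ}. It is the case $\tau=1$ of a polynomial $\Psi_\pi(\tau,t)$, where $\tau$ is the weight of a loop.

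Fonseca and Nadeau~\cite{FN} found that these polynomials behave remarkably at negative integers. They stated several conjectures, and explained in~\cite[Section~7.2]{FN} that the conjectures point to a \emph{combinatorial reciprocity theorem}: the numbers $|A_\pi(-p)|$ should count objects attached to $\pi$. They singled out the numbers $G_\pi=A_\pi(-n)$, and asked for a set of cardinality $A_n=\sum_\pi A_\pi$ partitioned into blocks of sizes $|G_\pi|$. Fonseca~\cite{Fo} then reduced the values at $-1,\dots,1-n$ to the $G_\pi$, and obtained signed sum rules. His results do not determine the sign of $G_\pi$, and they say nothing about $t<-n$.
\medskip

In this article we solve the reciprocity problem. Theorem~\ref{th:loops} states that $(-1)^{d(\pi)}A_\pi(-n-k)$, where $d(\pi)$ is the degree of $A_\pi(t)$, counts certain completely packed loop configurations with matching $\pi$. We call them \emph{taut}. The case $k=0$ provides the partition asked for in~\cite{FN}. Theorem~\ref{th:tau} treats all $\tau$: it expresses the values at $t=k$ and at $t=-n-k$ as sums over one set of permutations, with the same multiplicities. It proves the positivity statement in~\cite[Conjecture~6.3]{FN}, and it proves the conjecture on real roots~\cite[Conjecture~3.5]{FN} outside the interval $[1-n,-1]$. We do not settle that conjecture inside the interval. We show that its analogue there is false for every $\tau>1$.

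The proofs use the polynomial solution of the $q$KZ equation~\cite{DZ,KP}. Specializing two of its variables and moving one of them across the system is a standard device in this subject, and a related specialization appears in~\cite[Section~5]{FN}. For general $\tau$ we also use Macdonald's reduced word identity~\cite{Ma}, as treated by Fomin, Stanley and Kirillov~\cite{FS,FK}, and the scalar product of Fu and Lascoux~\cite{FL}. The labelings of arches that arise in Lemma~\ref{lem:pairing} are close to those in the Cauchy identities for staircase matrices of~\cite{FKM}.
\medskip

Section~\ref{sec:defi} collects definitions and known results, and Section~\ref{sec:main} states the theorems. In Section~\ref{sec:outer} we replace the outer arches by an arbitrary function. Theorem~\ref{th:loops} is proved in Section~\ref{sec:one} and Theorem~\ref{th:tau} in Section~\ref{sec:tau}. Section~\ref{sec:further} discusses what remains open, and Appendix~\ref{app} lists the case $n=4$.

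\section{Definitions}\label{sec:defi}

\subsection{Matchings}
A \emph{matching} of size $|\pi|=n$ is a noncrossing perfect matching of $\{1,\dots,2n\}$. We identify it with its parenthesis word, so that each arch has an \emph{opener} and a \emph{closer}. We write $(\pi)_p$ for $\pi$ surrounded by $p$ nested arches, $(\pi)=(\pi)_1$, and $()_n$ for $n$ nested arches. The mirror image of $\pi$ is $\pi^*$. The concatenation of two matchings is $\alpha\beta$, while $\alpha\circ\beta$ is obtained by inserting the word $\beta$ in the middle of the word $\alpha$.

Let $d(\pi)$ be the number of pairs formed by a closer and an opener to its right. This is the number of boxes of the Young diagram of $\pi$. Up to a constant depending on $n$, it is the sum of the positions of the openers.

The operator $e_i$ creates the arch $\{i,i+1\}$ and joins the former partners of $i$ and $i+1$. If $\{i,i+1\}$ is already an arch, it multiplies by $\tau$.

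\subsection{Multiparameter setting}
Let $q$ be generic, $\tau=-q-q^{-1}$ and $\hbar=q-q^{-1}$. Put $[a,b]=(qa-q^{-1}b)/\hbar$. For lists of variables $X,Y$, let $[X,Y]=\prod_{x\in X,y\in Y}[x,y]$ and $\Delta(X)=\prod_{i<j}[x_i,x_j]$. Let $s_i$ exchange the $i$th and $(i+1)$st variables, and let $\partial_i=(z_i-z_{i+1})^{-1}(1-s_i)$.

The polynomial solution $\Psi=\sum_{|\pi|=n}\Psi_\pi(z_1,\dots,z_{2n})\,\pi$ of the $q$KZ equation has the following properties; see~\cite[Section~3.1]{DZ} and~\cite[Section~5.1]{FN}.
\begin{itemize}
\item[(Q1)] $\Psi_{()_n}=\Delta(z_1,\dots,z_n)\,\Delta(z_{n+1},\dots,z_{2n})$.
\item[(Q2)] $(qz_i-q^{-1}z_{i+1})\,s_i\Psi=\big((qz_{i+1}-q^{-1}z_i)+(z_{i+1}-z_i)e_i\big)\Psi$.
\item[(Q3)] The $\Psi_\pi$ are a basis of the space $\mathcal V_n$ of homogeneous polynomials of degree $n(n-1)$, of degree at most $n-1$ in each variable, that vanish when $z_k=q^2z_j=q^4z_i$ with $i<j<k$.
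\item[(Q4)] If $\Psi^+$ is the solution of size $n+1$ and $b=q^2a$, then
\[
\Psi^+(a,b,z)=c\prod_{j=1}^{2n}(qb-q^{-1}z_j)\sum_{|\si|=n}\Psi_\si(z)\cdot()\si ,
\]
where $c$ depends only on $n$ and $q$.
\end{itemize}
With $D_i=(qz_i-q^{-1}z_{i+1})\partial_i$, property (Q2) becomes
\begin{equation}\label{eq:exch}
(D_i+\tau)\Psi_\pi=\begin{cases}\tau\Psi_\pi+\sum_{\si\ne\pi,\ e_i\si=\pi}\Psi_\si&\text{if $\{i,i+1\}\in\pi$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The polynomials}
The polynomial $\Psi_\pi(\tau,t)$ is defined by $\Psi_\pi(\tau,p)=\Psi_{(\pi)_p}(1,\dots,1)$ for integers $p\ge0$. By~\cite{CS} we have $A_\pi(t)=\Psi_\pi(1,t)$, and $A_\pi=A_\pi(0)$. Set $G_\pi(\tau)=\Psi_\pi(\tau,-|\pi|)$ and $G_\pi=G_\pi(1)$.

\begin{thm}[{\cite[Section~2]{Fo}}]\label{th:fonseca}
Let $|\pi|=n$ and $1\le p\le n-1$. If $\pi=\alpha\circ\beta$ with $|\alpha|=p$, then $A_\pi(-p)=G_\alpha A_\beta$. If $\pi$ is not of this form, then $A_\pi(-p)=0$. Moreover $\sum_{|\pi|=n}(-1)^{d(\pi)}G_\pi=A_n$.
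\end{thm}

\section{The main results}\label{sec:main}

\subsection{Taut configurations}
A \emph{tile} is a square in which the midpoints of the four sides are joined in pairs. There are two tiles: $\tI$ joins west to north and south to east, while $\tE$ joins west to south and north to east. A \emph{row over} a matching $\si$ of size $n$ is a horizontal sequence of $2n$ tiles, whose south midpoints are joined from below by the arches of $\si$.

\begin{defi}
A row over $\si$ is \emph{taut} if
\begin{itemize}
\item[(T1)] its left end is joined to its right end;
\item[(T2)] no tile has its west and south midpoints joined by a path that uses only $\si$ and the tiles to its left.
\end{itemize}
The north midpoints of a taut row are then paired by a matching, its \emph{top}.

A \emph{taut configuration of type $(n,k)$} is a stack of $n+k$ taut rows, of lengths $2,4,\dots,2n,2n,\dots,2n$ from the bottom up. If $\si$ is the top of the preceding row (the empty matching at the start), each of the first $n$ rows lies over $\si\circ()$, and each of the last $k$ rows lies over $\si$. We let $\mathcal T_\pi(k)$ be the set of configurations of type $(|\pi|,k)$ whose last row has top $\pi$.
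\end{defi}

\begin{thm}\label{th:loops}
For every matching $\pi$ of size $n$ and every integer $k\ge0$,
\[
A_\pi(-n-k)=(-1)^{d(\pi)}\,|\mathcal T_\pi(k)|.
\]
\end{thm}

For instance, $(())$ and $()()$ each come from one configuration of type $(2,0)$, so the third row lies over $((()))$ or over $()()()$. The taut rows with top $()()()$ are $\mathsf{EIEEEI}$ and $\mathsf{EEEIEI}$ in the first case, and $\mathsf{EIEIEI}$ in the second. This agrees with $G_{()()()}=-3$.

Together with Theorem~\ref{th:fonseca}, we obtain a meaning for all the remaining integer values.

\begin{cor}
For $1\le p<|\pi|$, the number $A_\pi(-p)$ is zero unless $\pi=\alpha\circ\beta$ with $|\alpha|=p$. In that case $(-1)^{d(\alpha)}A_\pi(-p)$ counts the pairs formed by an element of $\mathcal T_\alpha(0)$ and an FPL with matching $\beta$.

There are $A_n$ taut configurations of type $(n,0)$, and their matchings partition them into blocks of sizes $|G_\pi|$. In particular $\sum_{|\pi|=n}|G_\pi|=A_n$.
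\end{cor}

\subsection{Arbitrary loop weight}\label{sub:taustat}
For $v\in S_n$ of length $\ell=\ell(v)$, let
\[
M_v(t)=\frac1{\ell!}\sum_{v=s_{i_1}\cdots s_{i_\ell}}(t+i_1)\cdots(t+i_\ell),
\]
the sum being over reduced words. By Macdonald's identity~\cite{Ma}, $M_v(k)$ is the number of reduced pipe dreams of $1^k\times v$ for any integer $k\ge0$. If $w_0$ is the longest element of $S_n$, replacing each letter $i$ by $n-i$ gives
\begin{equation}\label{eq:Mrec}
M_v(-n-t)=(-1)^{\ell(v)}M_{w_0vw_0}(t).
\end{equation}

Define $w_\pi\in S_n$ by $w_\pi(i)=j$ when the $i$th opener from the left is matched to the $j$th closer from the right. Its inversions are the pairs of arches lying side by side, so $\ell(w_\pi)=d(\pi)$.

A Schubert polynomial is a sum of key polynomials, $\Sch_b=\sum_{\gamma\in\mathbb N^n}k_{b,\gamma}K_\gamma$, where $k_{b,\gamma}$ counts Edelman--Greene tableaux according to their left key~\cite{RS}. Given $\gamma,\eta\in\mathbb N^n$, label the arches of $\pi$ by $\gamma$ in the order of their openers from the left, and by $\eta$ in the order of their closers from the right. We write $\gamma\succeq_\pi\eta$ if the following holds for each $r\ge1$. The arches with $\gamma$-label at least $r$ and those with $\eta$-label at least $r$ are equal in number; and, for each $i$, the $i$th closer of the first family is weakly to the right of the $i$th closer of the second.

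\begin{defi}
We set
\[
c_{\pi,v}=\sum_{w_\pi=a^{-1}vb}\ \sum_{\gamma\succeq_\pi\eta}k_{b,\gamma}\,k_{a,\eta}.
\]
Here and below, factorizations of permutations are required to be length additive.
\end{defi}

Thus $c_{\pi,v}$ counts pairs of tableaux. Only terms with $\ell(a)=\ell(b)$ contribute, so $c_{\pi,v}\neq0$ implies $\ell(v)\equiv d(\pi)\pmod 2$. Also $c_{\pi,w_\pi}=1$.

\begin{thm}\label{th:tau}
For every matching $\pi$ of size $n$,
\begin{align}
\Psi_\pi(\tau,t)&=\sum_{v\in S_n}c_{\pi,v}\,\tau^{\ell(v)}M_v(t),\label{eq:plus}\\
(-1)^{d(\pi)}\Psi_\pi(\tau,-n-t)&=\sum_{v\in S_n}c_{\pi,v}\,\tau^{\ell(v)}M_{w_0vw_0}(t).\label{eq:minus}
\end{align}
\end{thm}

The two formulas are equivalent by~\eqref{eq:Mrec}. At $t=k\in\mathbb N$ both count triples made of two tableaux and a reduced pipe dream, with a weight $\tau$ per crossing. Reciprocity conjugates the permutation of the pipe dream by $w_0$ and leaves the tableaux unchanged. Each $M_v(t)$ has nonnegative coefficients and is positive for $t>-1$, so we obtain:

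\begin{cor}
For every integer $k\ge0$, the polynomial $(-1)^{d(\pi)}\Psi_\pi(\tau,-n-k)$ has nonnegative integer coefficients. In particular this holds for $(-1)^{d(\pi)}G_\pi(\tau)$. For every $\tau>0$, all real roots of $\Psi_\pi(\tau,t)$ lie in $[1-n,-1]$.
\end{cor}

\section{Outer arches as a function}\label{sec:outer}

The following is the usual triangular construction of the $\Psi_\pi$. We need the fact that it does not depend on the surroundings of a block.

\begin{lemma}\label{lem:H}
For each matching $\alpha$ of size $m$ there is an integer combination $H_\alpha$ of products of $D_1,\dots,D_{2m-1}$ with the following property. Suppose $\si$ contains $()_m$ on $2m$ consecutive points, and $\si[\alpha]$ is obtained by replacing this block by $\alpha$. Then $\Psi_{\si[\alpha]}=H_\alpha\Psi_\si$, where $H_\alpha$ acts on the variables of the block.

Moreover, $H_\alpha$ is one product of $d(\alpha)$ operators plus shorter products. The long product follows a sequence of moves $()\mapsto{})($ leading from $()_m$ to $\alpha$.
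\end{lemma}

\begin{proof}
Let $H_{()_m}=1$. Otherwise choose a factor $)($ of $\alpha$ at positions $i,i+1$, and replace it by $()$ to get $\alpha'$. The new small arch lies directly under another arch of $\alpha'$. The other matchings that $e_i$ sends to $\si[\alpha']$ are obtained by reconnecting the small arch with an arch bordering the region above it, and all such arches belong to $\alpha'$. The arch above it gives $\alpha$. The others give matchings $\alpha''$ with $d(\alpha'')<d(\alpha')=d(\alpha)-1$. By~\eqref{eq:exch} we may take $H_\alpha=D_iH_{\alpha'}-\sum H_{\alpha''}$.
\end{proof}

For a function $\varphi$ of one variable, write $\varphi(X)=\prod_{x\in X}\varphi(x)$ and define
\[
\Psi_\pi(z;\varphi)=H_\pi\big(\Psi_{()_n}(z)\,\varphi(z_1,\dots,z_n)\big).
\]
The operators $D_i$ commute with multiplication by symmetric functions. Hence, for two lists $x,x'$ of $p$ variables, (Q1) and Lemma~\ref{lem:H} give
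\begin{equation}\label{eq:outer}
\Psi_{(\pi)_p}(x,z,x')=\Delta(x)\Delta(x')\,[z,x']\;\Psi_\pi(z;\varphi),\qquad \varphi(w)=\frac{[x,w]}{[w,x']}.
\end{equation}
Now $\Psi_\pi(z;\varphi)$ has the form $\sum_S r_S(z)\varphi(S)$, where $S$ runs over $n$-element sets of variables and the $r_S$ are rational functions. When $p\ge2n$, the values $\varphi(z_k)$ in~\eqref{eq:outer} can be prescribed generically. So an identity between expressions of this form holds for all $\varphi$ once it holds for those in~\eqref{eq:outer}. In particular $\Psi_\pi(z;\varphi)$ is independent of the choices made in $H_\pi$, and the conclusion of Lemma~\ref{lem:H} holds for the $\Psi_\si(z;\varphi)$.

For $\varphi$ holomorphic at $1$ we set
\[
f_\pi(\varphi)=\Psi_\pi(1,\dots,1;\varphi),\qquad f_\emptyset=1,
\]
and we regard $\varphi$ as a power series in the coordinate $u$ given by $w=(1-q^{-1}u)/(1-qu)$. Then $f_\pi$ is a homogeneous polynomial of degree $n$ in finitely many coefficients of $\varphi$, so it makes sense for formal series. If $w,w'$ correspond to $u,u'$, then
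\begin{equation}\label{eq:change}
w-w'=\frac{\hbar\,(u-u')}{(1-qu)(1-qu')},\qquad [w,w']=\frac{1+\tau u'+uu'}{(1-qu)(1-qu')}.
\end{equation}
In particular $[1,w]/[w,1]=1+\tau u$, and~\eqref{eq:outer} gives
\begin{equation}\label{eq:ft}
\Psi_\pi(\tau,t)=f_\pi\big((1+\tau u)^t\big).
\end{equation}

\section{The case \texorpdfstring{$\tau=1$}{tau=1}}\label{sec:one}

Let $r_{\pi,\si}$ be the number of taut rows over $\si$ with top $\pi$, with $r_{\emptyset,\emptyset}=1$.

\begin{lemma}\label{lem:stable}
We have $r_{(\pi),(\si)}=r_{\pi,\si}$, and $r_{(\pi),\si'}=0$ if $\si'$ is not of the form $(\si)$.
\end{lemma}

\begin{proof}
Consider a taut row over $\si'$ with top $(\pi)$. The path joining its two ends and the path joining its first and last north midpoints are disjoint. Both cross every vertical line separating two consecutive tiles. The row itself offers only one crossing, so some arch of $\si'$ crosses each of these lines. Hence $\si'=(\si)$.

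By (T1) the first tile is $\tE$ and the last is $\tI$. The two ends are therefore joined through the outer arch of $\si'$, and (T2) holds automatically for these two tiles. The first and last north midpoints are attached to the ends of the row formed by the other tiles. Removing the two extreme tiles is thus a bijection onto the taut rows over $\si$ with top $\pi$.
\end{proof}

\begin{prop}\label{prop:step}
For every matching $\pi$ of size $n$,
\[
A_\pi(t-1)=\sum_{|\si|=n}(-1)^{d(\pi)-d(\si)}\,r_{\pi,\si}\,A_\si(t).
\]
\end{prop}

\begin{proof}
Start from (Q4), and use (Q2) to move $b=q^2a$ past $z_1,\dots,z_{2n}$. The denominators cancel the product in (Q4), and we get
\[
\Psi^+(a,z,b)=c\,R_{2n}\cdots R_1\sum_\si\Psi_\si(z)\cdot()\si,\qquad R_j=(qz_j-q^{-1}b)+(z_j-b)e_{j+1}.
\]
Set all $z_j=1$, $b=q^{-2}$ and $a=q^{-4}$. Then $R_j=(1-q^{-2})(e_{j+1}-\tau)$. The function $[a,w]/[w,b]$ is proportional to $(w-q^{-2})/(w-q^{-4})$, hence to $(1+u/\tau)^{-1}$.

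Now specialize to $q=e^{2\pi i/3}$, so that $\tau=1$. The constants $[a,1]$ and $[1,b]$ are nonzero. By~\eqref{eq:outer} and~\eqref{eq:ft}, the coefficient of $(\pi)$ on the left is $A_\pi(-1)$ times a nonzero constant independent of $\pi$.

On the right, think of point $1$ as the left end of a row over $\si$. The operator $e_{j+1}-1$ acts on the west and south midpoints of the $j$th tile. It gives zero if they are already joined. Otherwise it places a tile $\tE$ with weight $1$ or a tile $\tI$ with weight $-1$. So the expansion runs over the rows satisfying (T2), and the final matching is $(\pi)$ exactly when the row is taut with top $\pi$.

To find the sign, note that each tile $\tE$ reconnects two arches on four points $p_1<p_2<p_3<p_4$. It exchanges the sets of openers $\{p_1,p_2\}$ and $\{p_1,p_3\}$. The difference $p_3-p_2$ is odd, since $\{p_2,p_3\}$ is an arch before or after. Thus each $\tE$ changes the parity of $d$. We have $d(()\si)=d(\si)+n$, and the row has even length, so the number of tiles $\tI$ is congruent to $d(\pi)-d(\si)-n$ modulo $2$.

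This proves the case $t=0$ up to a factor independent of $\pi$. The factor is $1$, as one sees from $\pi=()_n$ and Lemma~\ref{lem:stable}. Applying the case $t=0$ to $(\pi)_p$ and using Lemma~\ref{lem:stable} again gives the case $t=p$. Both sides are polynomials in $t$, so the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loops}]
Put $B_\pi(t)=(-1)^{d(\pi)}A_\pi(t)$. By Proposition~\ref{prop:step},
\[
B_\pi(t-1)=\sum_\si r_{\pi,\si}B_\si(t).
\]
The word of a matching $\alpha$ has as many closers in its first half as openers in its second half, so $d(\alpha\circ())\equiv d(\alpha)\pmod 2$. By Theorem~\ref{th:fonseca}, for $|\si|=n$ the number $B_\si(1-n)$ is therefore $B_\alpha(-|\alpha|)$ if $\si=\alpha\circ()$, and zero otherwise. For $n=1$ this is trivially true. By induction on $n$, the number $B_\si(1-n)$ counts the configurations of type $(n-1,0)$ whose top becomes $\si$ after inserting the central arch. Applying the recurrence $k+1$ times adds the remaining $k+1$ rows.
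\end{proof}

\section{The \texorpdfstring{$\tau$}{tau} case}\label{sec:tau}

We first show that three rules determine the $f_\pi$. We then build a family obeying the same rules out of Schubert polynomials. Throughout, $\CT$ denotes the constant term.

\subsection{Three rules}

\begin{lemma}\label{lem:rect}
Let $m,m'\ge1$ and $\rho=()_m()_{m'}$. Split $z$ into consecutive lists $L,M,R$ of sizes $m$, $m+m'$, $m'$. Then
\[
\Psi_\rho(z;\varphi)=\hbar^{mm'}\Delta(L)\Delta(M)\Delta(R)\sum_{S\subset M,\ |S|=m'}\frac{\varphi(L)\varphi(S)\,[L,S]\,[M\setminus S,R]}{\prod_{s\in S,\ s'\in M\setminus S}(s-s')}.
\]
\end{lemma}

\begin{proof}
Let $n=m+m'$, and take $\varphi$ as in~\eqref{eq:outer} with $p\ge2n$. Multiply the right-hand side by $\Delta(x)\Delta(x')[z,x']$. The result $\Gamma$ is given by the same formula, without $\varphi$ and with $L,R$ replaced by $L^+=(x,L)$ and $R^+=(R,x')$.

The sum over $S$ is a divided difference, hence a polynomial, and it is symmetric in each of $L^+,M,R^+$. The polynomial $\Gamma$ has the degrees required in $\mathcal V_{n+p}$. Suppose $z_k=q^2z_j=q^4z_i$ with $i<j<k$. If $z_j$ is in the same list as $z_i$ or $z_k$, a factor $\Delta$ vanishes. Otherwise the three variables lie in $L^+,M,R^+$ respectively, and in every term $[L^+,S]$ or $[M\setminus S,R^+]$ vanishes. Thus $\Gamma$ is a combination of the $\Psi_\si$ by (Q3).

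If $z_i$ and $z_{i+1}$ are in the same list, then $\Gamma/[z_i,z_{i+1}]$ is symmetric in them, so $(D_i+\tau)\Gamma=0$. By~\eqref{eq:exch}, no $\si$ containing $\{i,i+1\}$ occurs in $\Gamma$. The only matching whose small arches all lie at the two junctions of the lists is $(\rho)_p$. So the two sides of the lemma are proportional.

To find the ratio, write $M=(M_1,M_2)$ with $|M_1|=m$, and compare the coefficients of $\varphi(L)\varphi(M_2)$. On the left only the long product in $H_\rho$ contributes, and each of its $mm'$ factors must act through $s_i$. This gives
\[
\Delta(L,M_2)\,\Delta(M_1,R)\prod_{s'\in M_1,\ s\in M_2}\frac{\hbar\,[s',s]}{s-s'},
\]
which is the coefficient on the right.
\end{proof}

\begin{prop}\label{prop:rules}
The $f_\pi$ satisfy the following rules.
\begin{itemize}
\item[(N)] $f_{(\pi)}(\varphi)=\varphi(0)\,f_\pi\big((1+\tau u)\varphi\big)$.
\item[(R)] If $\varphi(0)=1$ and $\varphi^*(u)=1/\varphi\big({-u}/(1+\tau u)\big)$, then $f_{\pi^*}(\varphi)=f_\pi(\varphi^*)$.
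\item[(C)] For each $\beta$ of size $m'\ge1$ there is a symmetric series $\omega_\beta(u_1,\dots,u_{m'})$, with exponents bounded below, such that for all nonempty $\alpha$
\[
f_{\alpha\beta}(\varphi)=\CT\Big[\omega_\beta\prod_j\varphi(u_j)\cdot f_\alpha\Big(\varphi(u)\prod_j(1-u/u_j)(\tau+u+1/u_j)\Big)\Big].
\]
For $\beta=()_{m'}$ one can take $\omega_\beta=\frac1{m'!}\prod_{i\ne j}(1-u_i/u_j)$.
\end{itemize}
\end{prop}

\begin{proof}
Rule (N) follows by applying $H_\pi$ to the inner variables, as in~\eqref{eq:outer}.

For (R), the substitution $z_k\mapsto1/z_{2n+1-k}$ conjugates $D_i$ into $D_{2n-i}$, and therefore conjugates $H_{\pi^*}$ into a valid choice of $H_\pi$. It sends $\Psi_{()_n}\,\varphi(z_1,\dots,z_n)$ to
\[
\prod_{k=1}^{2n}z_k^{1-n}\varphi(1/z_k)\cdot\Psi_{()_n}\prod_{k=1}^n\frac1{\varphi(1/z_k)}.
\]
The first product is symmetric and equals $1$ at $z=(1,\dots,1)$. Finally, $w\mapsto1/w$ corresponds to $u\mapsto-u/(1+\tau u)$.

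For (C), let $m=|\alpha|$. The variables of $\alpha$ are $Z_\alpha=(L,M_1)$, those of $\beta$ are $Z_\beta=(M_2,R)$, and $\Psi_{\alpha\beta}(z;\varphi)=H_\alpha H_\beta\Psi_\rho(z;\varphi)$. Take $z$ close to $(1,\dots,1)$, and let $W=(w_1,\dots,w_{m'})$ run over a small circle around $1$. Summing residues shows that Lemma~\ref{lem:rect} can be written
\[
\Psi_\rho(z;\varphi)=\frac{\hbar^{mm'}}{m'!}\oint\prod_j\frac{dw_j}{2\pi i}\prod_{i\ne j}(w_i-w_j)\,\varphi(W)\,
\frac{[Z_\alpha,Z_\beta]\;\Psi_{()_m}(Z_\alpha;\tilde\varphi)}{\prod_j\prod_{s\in Z_\alpha}(w_j-s)}\;F,
\]
where
\[
\tilde\varphi(s)=\varphi(s)\,\frac{[s,W]\prod_j(w_j-s)}{[s,Z_\beta]},\qquad
F=\frac{\Delta(Z_\beta)}{[W,R]\prod_j\prod_{s\in M_2}(w_j-s)}.
\]
Only $\Psi_{()_m}(Z_\alpha;\tilde\varphi)$ fails to be symmetric in $Z_\alpha$, and only $F$ fails to be symmetric in $Z_\beta$. So $H_\alpha$ and $H_\beta$ act on these two factors alone. At $z=(1,\dots,1)$ they become $f_\alpha(\tilde\varphi)$ and a symmetric rational function $F_\beta(W)$ that does not depend on $\alpha$ or $\varphi$. The denominator of $F_\beta$ is a product of powers of the $w_j-1$ and $[w_j,1]$.

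By~\eqref{eq:change}, at this point
\[
\tilde\varphi=\varphi(u)\prod_j\frac{\hbar\,u_j^2}{(1-qu_j)^2}\,(1-u/u_j)(\tau+u+1/u_j).
\]
As $f_\alpha$ is homogeneous of degree $m$, the fractions cancel against $\hbar^{mm'}\prod_j(w_j-1)^{-2m}$. We obtain (C), with $\omega_\beta$ defined by
\[
\omega_\beta\prod_j\frac{du_j}{u_j}=\frac1{m'!}\prod_{i\ne j}(w_i-w_j)\,F_\beta(W)\prod_jdw_j .
\]
For $\beta=()_{m'}$ we have $F_\beta=\prod_j\big([w_j,1](w_j-1)\big)^{-m'}$, and~\eqref{eq:change} gives the stated value.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $h_\pi$ be homogeneous polynomials of degree $|\pi|$ in the coefficients of $\varphi$, with $h_\emptyset=1$. Suppose that they satisfy \textup{(N)}, \textup{(R)} and \textup{(C)}, with series $\omega'_\beta$ that take the stated value when $\beta=()_{m'}$. Then $h_\pi=f_\pi$ for all $\pi$.
\end{lemma}

\begin{proof}
We use induction on $|\pi|$. The case $\pi=(\alpha)$ is rule (N). If $\pi=\alpha\beta$ with both factors nonempty, it suffices to show that $\omega_\beta=\omega'_\beta$.

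We know that $f_{\beta^*}=h_{\beta^*}$. By (C), the two families agree on $\beta^*()_k$ for every $k\ge1$, and then by (R) they agree on $()_k\beta$. By (N), both send $()_k$ to $\varphi(0)^k$. Rule (C) for $()_k\beta$ now gives
\[
\CT\Big[(\omega_\beta-\omega'_\beta)\prod_j\varphi(u_j)(\tau+1/u_j)^k\Big]=0
\]
whenever $\varphi(0)=1$. Replace $\varphi$ by $(1+\tau u)^{-k}\varphi$ and expand in the coefficients of $\varphi$. We find that $(\omega_\beta-\omega'_\beta)\prod_ju_j^{-k}$ times any monomial symmetric polynomial has constant term zero. Since $\omega_\beta-\omega'_\beta$ is symmetric and $k$ is arbitrary, all its coefficients vanish.
\end{proof}

\subsection{Schubert polynomials}
We recall some facts from~\cite{Ma,FS}. Let $\nu_1,\dots,\nu_{n-1}$ generate the nilCoxeter algebra of $S_n$. It has a basis $(\nu_w)$, and we write $[w]$ for the coefficient of $\nu_w$ and ${}^T$ for the antiautomorphism $\nu_w\mapsto\nu_{w^{-1}}$. Put
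\[
\Sch(y)=\sum_w\Sch_w(y_1,\dots,y_n)\,\nu_w,\qquad B(y_0)=(1+y_0\nu_{n-1})\cdots(1+y_0\nu_1).
\]
The elements $B(y_0)$ commute with each other, and $B(y_0)^T=B(-y_0)^{-1}$. For $\varphi=\prod_k(1+y_ku)^{\pm1}$ we set $B(\varphi)=\prod_kB(y_k)^{\pm1}$.

Let $\theta_if=\partial_i(u_if)$ be the Demazure operators, and let $\sh=\theta_1\cdots\theta_n$ act in $n+1$ variables. For $w\in S_n$,
\begin{equation}\label{eq:shift}
\Sch_{1\times w}=\sh\Sch_w,\qquad \Sch_{1\times w}(y_0,y)=[w]\,B(y_0)\Sch(y).
\end{equation}

The double Schubert polynomials $\Sch_w(y;x)=[w]\,\Sch(x)^T\Sch(y)$ are the divided differences in $y$ of $\prod_{i+j\le n}(y_i+x_j)$. This has two consequences. First, let $w\in S_m$, $w'\in S_{m'}$ and $n=m+m'$. The skew sum $w\ominus w'=(w(1)+m',\dots,w(m)+m',w'(1),\dots,w'(m'))$ satisfies
\begin{multline}\label{eq:skew}
\Sch_{w\ominus w'}(y;x)=\prod_{i\le m,\ j\le m'}(y_i+x_j)\\
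\times\Sch_w(y_1,\dots,y_m;x_{m'+1},\dots,x_n)\,\Sch_{w'}(y_{m+1},\dots,y_n;x_1,\dots,x_{m'}).
\end{multline}
Second, $\Sch_w(y+\tau;x)=\Sch_w(y;x+\tau)$. Setting $x=0$, and then also $y=0$, shows that
\[
\Sch(y+\tau)=E\,\Sch(y),\qquad E=E^T=\Sch(\tau,\dots,\tau).
\]
So $E$ is a one-parameter group in $\tau$, and $E=\exp(\tau\sum_i i\,\nu_i)$. Apply this in $S_{n+p}$ and in $S_{n+1}$, and restrict to $1^p\times S_n$ and $1\times S_n$ using~\eqref{eq:shift}. We get
\begin{equation}\label{eq:E}
B(\tau)^pE=\exp\Big(\tau\sum_i(p+i)\nu_i\Big),\qquad B(y_0+\tau)E=B(\tau)E\,B(y_0).
\end{equation}

The scalar product of Fu and Lascoux is the symmetric form
\[
\langle f,g\rangle=\CT\Big[f(u_1,\dots,u_n)\,g(1/u_n,\dots,1/u_1)\prod_{i<j}(1-u_i/u_j)\Big].
\]
We call the arguments of $g$ $x_1,\dots,x_n$, so that $x_j=1/u_{n+1-j}$. By~\cite{FL}, the operator $\theta_i$ is adjoint to $\theta_{n-i}$, and $K_\gamma$ is dual to the Demazure atom indexed by the reversal $\gamma^{\mathrm{rev}}$. A key polynomial is the sum of the atoms below it in Bruhat order~\cite{LS}. Hence
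\begin{equation}\label{eq:keys}
\langle K_\gamma,K_\eta\rangle=1\text{ if }\gamma^{\mathrm{rev}}\le\eta,\text{ and }0\text{ otherwise.}
\end{equation}
Here $\eta'\le\eta$ means that, for each $r$, the positions of the entries at least $r$ in $\eta'$ and in $\eta$ form sets of the same size, the first being componentwise at most the second. Recall also that $\theta_iK_\gamma=K_{\gamma'}$, where $\gamma'$ is $\gamma$ with its entries $i,i+1$ sorted increasingly.

\begin{lemma}\label{lem:adj}
Let $\Lambda(f)=\sum_a\langle f,\Sch_a\rangle\,\nu_{a^{-1}}$. Then $\Lambda\big(f\prod_i\varphi(u_i)\big)=\Lambda(f)B(\varphi)$ for every $\varphi=\prod_k(1+y_ku)^{\pm1}$.
\end{lemma}

\begin{proof}
Let $f,g$ be polynomials in $n$ variables. We work in $n+1$ variables, with $x_0=1/u_{n+1}$. The operator $\sh$ is self-adjoint, so
\[
\langle u_{n+1}^kf,\sh g\rangle=\langle\sh(u_{n+1}^kf),g\rangle.
\]
The left side is the coefficient of $x_0^k$ in $\langle f\prod_{i\le n}(1-x_0u_i),(\sh g)(x_0,\cdot)\rangle$, computed in $n$ variables. On the right, $g$ does not involve $1/u_1$, so we may set $u_1=0$. Since $(\sh F)(0,u_2,\dots,u_{n+1})=F(u_2,\dots,u_{n+1},0)$, the right side is $\delta_{k,0}\langle f,g\rangle$.

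Take $g=\Sch_a$ and $x_0=-y$, and use~\eqref{eq:shift}. We obtain $\Lambda\big(f\prod_i(1+yu_i)\big)B(-y)^T=\Lambda(f)$. This is the case $\varphi=1+yu$, and the general case follows.
\end{proof}

\subsection{The proof}
We attach to $\pi$ a product $T_\pi$ of Demazure operators in $n$ variables. Let $T_\emptyset=1$. Let $T_{(\alpha)}=\sh\,T_\alpha$, where $T_\alpha$ acts on all variables but the last. Let $T_{\alpha\beta}$ act by $T_\alpha$ on the first $|\alpha|$ variables and by $T_\beta$ on the others.

By induction, the adjoint of $T_\pi$ is $T_{\pi^*}$; for $\pi=(\alpha)$ this uses the braid relation $\theta_{i+1}\sh=\sh\,\theta_i$. Let $U_\pi$ be the image of $T_\pi$. It is spanned by key polynomials and is stable under multiplication by symmetric polynomials. We get a well defined pairing between $U_\pi$ and $U_{\pi^*}$ by setting
\[
\langle T_\pi f,T_{\pi^*}g\rangle_\pi=\langle T_\pi f,g\rangle=\langle f,T_{\pi^*}g\rangle .
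\]

\begin{lemma}\label{lem:pairing}
If $w_\pi=a^{-1}vb$, then $\Sch_b\in U_\pi$ and $\Sch_a\in U_{\pi^*}$. Moreover
\[
c_{\pi,v}=\sum_{w_\pi=a^{-1}vb}\langle\Sch_b,\Sch_a\rangle_\pi .
\]
\end{lemma}

\begin{proof}
We have $w_{(\alpha)}=1\times w_\alpha$ and $w_{\alpha\beta}=w_\alpha\ominus w_\beta$. The first factor in~\eqref{eq:skew} is symmetric in each block of variables. So~\eqref{eq:shift} and~\eqref{eq:skew} show by induction that $\Sch_{w_\pi}(y;x)\in U_\pi\otimes U_{\pi^*}$. Expanding in Schubert polynomials of $x$, or of $y$, gives the first assertion.

Let $K_\gamma\in U_\pi$, and read $\gamma$ as a labeling of the arches in the order of their openers. Let $\tilde\gamma$ list the same labels in the order of the closers from the left. We claim that $T_\pi K_{\tilde\gamma}=K_\gamma$. The operator $T_\pi$ acts on indices by sorting, so the claim passes to concatenations. For $\pi=(\alpha)$, the operator $\sh$ brings a smallest entry to the front, and $T_\pi$ equals $\sh$ followed by $T_\alpha$ acting on the last $n-1$ entries. Hence $\gamma=(r,\gamma')$ with $r$ minimal and $K_{\gamma'}\in U_\alpha$. Then $\tilde\gamma=(\tilde\gamma',r)$ is sent by $T_\alpha$ to $(\gamma',r)$, and by $\sh$ to $\gamma$.

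It follows that $\langle K_\gamma,K_\eta\rangle_\pi=\langle K_{\tilde\gamma},K_\eta\rangle$ for $K_\eta\in U_{\pi^*}$. By~\eqref{eq:keys}, this is $1$ if $\gamma\succeq_\pi\eta$ and $0$ otherwise.
\end{proof}

By Lemma~\ref{lem:pairing}, the polynomial $\Sch_{w_\pi}(u+\tau;x)=[w_\pi]\,\Sch(x)^TE\,\Sch(u)$ lies in $U_\pi\otimes U_{\pi^*}$, with coefficients in $\mathbb Z[\tau]$. We define $h_\pi(\varphi)$ by multiplying it by $\prod_i\varphi(u_i)$ and applying the pairing $\langle\ ,\ \rangle_\pi$.

Choose $f_b$ with $T_\pi f_b=\Sch_b$ for each right factor $b$ of $w_\pi$. For $\varphi=\prod_k(1+y_ku)^{\pm1}$, Lemmas~\ref{lem:adj} and~\ref{lem:pairing} give
\begin{equation}\label{eq:h}
h_\pi(\varphi)=\sum_b[w_\pi]\,\Lambda(f_b)B(\varphi)E\,\nu_b=\sum_vc_{\pi,v}\,[v]\,B(\varphi)E .
\end{equation}

\begin{prop}\label{prop:hrules}
The $h_\pi$ satisfy the hypotheses of Lemma~\ref{lem:unique}.
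\end{prop}

\begin{proof}
Homogeneity is clear. It is therefore enough to check (N) and (R) for $\varphi=\prod_k(1+y_ku)$.

\emph{Rule (N).} All factors of $1\times w_\pi$ lie in $1\times S_n$, and $\Sch_{1\times b}=T_{(\pi)}f_b$. In $\langle f_b,\Sch_{1\times a}\rangle$ the polynomial $f_b$ does not involve $u_{n+1}$, so we may set $1/u_{n+1}=0$. This leaves $\langle f_b,\Sch_a\rangle$. Thus $c_{(\pi),1\times v}=c_{\pi,v}$, and the other $c_{(\pi),v'}$ vanish. Restriction to $1\times S_n$ sends $B(\varphi)$ to $B(\varphi)$ and, by~\eqref{eq:E}, sends $E$ to $B(\tau)E$. Now (N) follows from~\eqref{eq:h}.

\emph{Rule (R).} We have $w_{\pi^*}=w_\pi^{-1}$ and $\langle f,g\rangle_\pi=\langle g,f\rangle_{\pi^*}$, so $c_{\pi^*,v^{-1}}=c_{\pi,v}$. Here $\varphi^*=\prod_k(1+\tau u)/(1+(\tau-y_k)u)$, and by~\eqref{eq:E}
\[
\big(B(\varphi)E\big)^T=E\prod_kB(-y_k)^{-1}=\prod_kB(\tau)B(\tau-y_k)^{-1}\cdot E=B(\varphi^*)E .
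\]
Now (R) follows from~\eqref{eq:h}.

\emph{Rule (C).} Call $P(u;x)$ a \emph{lift} for $\pi$ if it lies in $U_\pi$ as a polynomial in $u$, and if applying $T_{\pi^*}$ in $x$ turns it into $\Sch_{w_\pi}(u+\tau;x)$. Lifts exist, and for any lift
\[
h_\pi(\varphi)=\CT\Big[P(u;1/u_n,\dots,1/u_1)\prod_i\varphi(u_i)\prod_{i<j}(1-u_i/u_j)\Big].
\]
Let $P_\alpha,P_\beta$ be lifts for $\alpha,\beta$, of sizes $m,m'$. By~\eqref{eq:skew},
\[
\prod_{i\le m,\ j\le m'}(\tau+u_i+x_j)\cdot P_\alpha(u_1,\dots,u_m;x_{m'+1},\dots,x_n)\,P_\beta(u_{m+1},\dots,u_n;x_1,\dots,x_{m'})
\]
is a lift for $\alpha\beta$. After the substitution $x_j=1/u_{n+1-j}$, the factor $P_\alpha$ involves only $u_1,\dots,u_m$, and $P_\beta$ involves only the other variables. The two groups interact through
\[
\prod_{i\le m<j}(1-u_i/u_j)(\tau+u_i+1/u_j).
\]
Taking the constant term in $u_1,\dots,u_m$ first gives (C), where $\omega'_\beta$ is the average over $S_{m'}$ of $P_\beta\prod_{i<j}(1-u_i/u_j)$. For $\beta=()_{m'}$ we can take $P_\beta=1$, and this average is $\frac1{m'!}\prod_{i\ne j}(1-u_i/u_j)$.
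\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tau}]
By Lemma~\ref{lem:unique} and Proposition~\ref{prop:hrules}, $f_\pi=h_\pi$. For an integer $p\ge0$, equations~\eqref{eq:ft}, \eqref{eq:h} and~\eqref{eq:E} give
\[
\Psi_\pi(\tau,p)=\sum_vc_{\pi,v}\,[v]\exp\Big(\tau\sum_i(p+i)\nu_i\Big)=\sum_vc_{\pi,v}\,\tau^{\ell(v)}M_v(p).
\]
This proves~\eqref{eq:plus}, and hence~\eqref{eq:minus}.
\end{proof}

\section{Further questions}\label{sec:further}

\subsection{Real roots}
We have not excluded non-integer roots of $A_\pi(t)$ between $1-n$ and $-1$. The next result shows that any proof must use the value of $\tau$, and that $\tau=1$ is the largest value for which the statement can hold.

\begin{prop}
Let $\tau>1$ and $\pi=()\,()_m\,()$. If $m$ is large enough, then $\Psi_\pi(\tau,t)$ has a root in the interval $(-2,-3/2)$.
\end{prop}

\begin{proof}
Here $n=m+2$, and $w_\pi$ is the transposition $(1\ n)$. We compute $c_{\pi,v}$. The first arch always has $\eta$-label $0$, because $\Sch_a$ does not involve $x_n$. So $\gamma\succeq_\pi\eta$ forces $\gamma_1=0$. If $b(1)>1$ then $u_1$ divides $\Sch_b$, and all its keys have $\gamma_1>0$. Therefore $b(1)=1$, which means $b=s_{n-r}\cdots s_{n-1}$ with $0\le r\le m$. Then $\Sch_b$ is a single key, with label $1$ on the $r$ innermost arches of $()_m$. The same holds for $a$ by symmetry. Hence $a=b$ and $v=(1\ n-r)$, with coefficient $1$, and
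\[
\Psi_\pi(\tau,t)=\sum_{j=0}^m\tau^{2j+1}S_j(t),\qquad S_j=M_{(1\ j+2)}.
\]
By~\cite{FK}, $S_j(k)$ counts plane partitions of shape $(j+1,1^j)$ with entries at most $k$. So $S_j(t)-S_j(t-1)=\binom{t+j}{j}^2$. By~\eqref{eq:Mrec} in $S_{j+2}$, we also have $S_j(t)=-S_j(-j-2-t)$. For $j\ge1$ it follows that
\[
2S_j(-3/2)=\sum_{i=0}^{j-2}\binom{j-3/2-i}{j}^2 .
\]
This is nonnegative, and its first term is asymptotic to a positive multiple of $j^{-3}$. Thus $\Psi_\pi(\tau,-3/2)\to+\infty$ as $m\to\infty$. On the other hand $S_0(t)=t+1$ and $S_j(-2)=0$ for $j\ge1$, so $\Psi_\pi(\tau,-2)=-\tau$.
\end{proof}

\subsection{Bijections and other families}
Theorems~\ref{th:loops} and~\ref{th:tau} give two descriptions of $|A_\pi(-n-k)|$, and we know no bijection between them. A bijection from taut configurations of type $(n,0)$ to FPLs would turn $|G_\pi|$ into the distribution of a new matching statistic on alternating sign matrices. It is also natural to look for a reciprocity theorem for two arbitrary matchings separated by $t$ nested arches, where polynomiality is known~\cite{Ai}.

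\appendix
\section{Examples}\label{app}

For $n=4$ all the nonzero $c_{\pi,v}$ equal $1$. The table lists one matching from each pair $\{\pi,\pi^*\}$. The last column is computed from~\eqref{eq:minus}, and it agrees with~\cite[Appendix~B]{FN}.
\[
\begin{array}{l|l|l}
\pi& v\text{ with }c_{\pi,v}=1&(-1)^{d(\pi)}G_\pi(\tau)\\ \hline
(((())))&1234&1\\
((()()))&1243&\tau\\
((())())&1342&\tau^2\\
((()))()&2341&\tau^3\\
(()()())&1432,\ 1324&\tau^3+2\tau\\
(()())()&2431,\ 2314&\tau^4+3\tau^2\\
(())(())&3412&\tau^4\\
(())()()&3421,\ 2413&\tau^5+2\tau^3\\
()(())()&4231,\ 3214,\ 2134&\tau^5+5\tau^3+3\tau\\
()()()()&4321,\ 3241,\ 4213,\ 3412,\ 2143&\tau^6+5\tau^4+3\tau^2
\end{array}
\]

\end{document}
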